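\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\baselineskip=16pt

\title[Euler characteristics via elementary modifications]{Euler characteristics over Quot schemes of curves via elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Oprea and Sinha for the Euler characteristics of exterior powers of tautological bundles over punctual Quot schemes of curves, including the version with dual factors. The proof is an induction on the length of the quotient, uniform in the curve and in the vector bundle. Its only calculation is a pushforward from a projective bundle.
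\end{abstract}
\maketitle

\section{Introduction}
In this paper, we derive the formulas of \cite{OS} for exterior powers of tautological bundles from a single recursion, which describes the effect of twisting a line bundle by a point of the curve.

\subsection{Punctual Quot schemes}
Fix a connected smooth projective complex curve $C$ and a vector bundle $E\to C$ of rank $N\geq 1$. The quotients $E\to Q$ of finite length $d$ form a smooth projective scheme $\quot_d(E)$ of dimension $Nd$. If $\mathcal Q$ is the universal quotient and $\pi:C\times \quot_d(E)\to\quot_d(E)$ is the projection, each line bundle $L\to C$ gives a vector bundle of rank $d$,
$$L^{[d]}=\pi_*(\mathcal Q\otimes L).$$
Here and below, pullbacks are left out of the notation. We write $\wedge_yV=\sum_k y^k\wedge^kV$. Our goal is a new proof of the following two results, \cite[Theorems 1 and 2]{OS}.

\begin{theorem}[Oprea--Sinha]\label{t1}
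For every line bundle $L\to C$,
$$\sum_{d=0}^\infty q^d\chi\left(\quot_d(E),\wedge_yL^{[d]}\right)=(1-q)^{-\chi(\cO_C)}(1+qy)^{\chi(E\otimes L)}.$$
\end{theorem}

\begin{theorem}[Oprea--Sinha]\label{t2}
If $0\leq r\leq N-1$ and $L,M_1,\ldots,M_r$ are line bundles on $C$, then
\begin{multline*}
\sum_{d=0}^\infty q^d\chi\left(\quot_d(E),\wedge_yL^{[d]}\otimes\bigotimes_{i=1}^r\big(\wedge_{x_i}M_i^{[d]}\big)^\vee\right)\\
=(1-q)^{-\chi(\cO_C)}(1+qy)^{\chi(E\otimes L)}\prod_{i=1}^r(1-qx_iy)^{-\chi(M_i^\vee\otimes L)}.
\end{multline*}
\end{theorem}

\subsection{Families}
The induction becomes possible once the bundles are allowed to vary. By a {\it family} over a smooth projective variety $B$ we mean a rank $N$ vector bundle $E$ and line bundles $L,M_1,\ldots,M_r$ on $C\times B$. A family has a relative Quot scheme $\rho:\quot_d(E)\to B$, with tautological bundles defined as before.

Let $K(B)$ be the Grothendieck ring of $B$, tensored with $\mathbb Q$. All pushforwards of classes are taken in $K$-theory, and $\pi$ always denotes the projection forgetting the factor $C$. We set
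$$\sG_d=\prod_{i=1}^r\big(\wedge_{x_i}M_i^{[d]}\big)^\vee,\qquad
\sZ_{d,k}(E,L)=\rho_*\left(\wedge^kL^{[d]}\cdot \sG_d\right)\in K(B)[x_1,\ldots,x_r].$$
Define integers $c_j$ and classes $\sW_k(E,L)\in K(B)[x_1,\ldots,x_r]$ by
$$\sum_{j\geq 0}c_jq^j=(1-q)^{-\chi(\cO_C)},\qquad
\sW(E,L)=\sum_{k\geq 0}\sW_k(E,L)\,t^k=\frac{\wedge_t\,\pi_*(E\otimes L)}{\prod_{i=1}^r\wedge_{-x_it}\,\pi_*(M_i^\vee\otimes L)}.$$
We prove

\begin{theorem}\label{t3}
Let $0\leq k\leq d$. Assume either that $r\leq N-1$, or that $r=N$ and $k=d$. Then every family satisfies
\begin{equation}\label{main}
\sZ_{d,k}(E,L)=c_{d-k}\,\sW_k(E,L).
\end{equation}
\end{theorem}

\noindent Theorems \ref{t1} and \ref{t2} follow by taking $B$ to be a point. The argument has three parts.
\begin{itemize}
\item[(i)] When $L$ is twisted by a point of $C$, the change in either side of \eqref{main} is expressed through the same side for $(d-1,k-1)$, with $E$ replaced by an elementary modification. By induction, the difference of the two sides is unchanged by the twist.
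\item[(ii)] The point may move with $B$. A suitable sequence of such twists then tensors $L$ by a line bundle $\Theta$ from the base, and this multiplies the difference by $\Theta^k$. For $k>0$, the difference is forced to vanish.
\item[(iii)] The case $k=0$ is contained in the case $k=d$ with one more dual factor.
\end{itemize}

\subsection{Symmetric powers}
A few more lines, given in Section \ref{s3}, also recover \cite[Theorem 4]{OS}.

\begin{theorem}[Oprea--Sinha]\label{t4}
If $C=\mathbb P^1$ and $0\leq k\leq d$, then
$$\chi\left(\quot_d(E),\Sym^kL^{[d]}\right)=\binom{\chi(E\otimes L)+k-1}{k}.$$
\end{theorem}

\subsection{Previous work}
The original proof \cite{OS} reduces to split bundles over $\mathbb P^1$ by universality, applies torus localization, and evaluates the resulting sums with Lagrange--B\"urmann inversion and Jacobi--Trudi determinants. The individual cohomology groups were later studied in genus $0$ through Borel--Weil--Bott theory \cite{MOS,GLS}. In arbitrary genus, Krug \cite{K} settled several cases using full flags of quotients, among them the vanishing for products of dual factors. Marian and Negu\c{t} \cite[Theorem 3]{MN} then determined all the cohomology groups underlying Theorem \ref{t2}. They realize the exterior powers as images of functors in a categorical action of a shifted quantum loop group, and compute the morphisms between such images. Their result is finer than Theorem \ref{t2}, and we do not recover it.

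The proof below is independent of these results. It uses no torus action, universality or categorical action, and no prior knowledge of $\chi(\cO_{\quot_d(E)})$. Its geometric ingredients are familiar. Induction on the length through nested moduli spaces goes back at least to \cite{EGL}, and is used for Quot schemes of curves in \cite{K,MN,LO}. The closest antecedent is \cite[Section 2]{MN}, where nested Quot schemes are described as projectivizations and pushforwards are computed with Koszul complexes; the isomorphism \eqref{nested} below is a variant of that description. The Koszul calculation which follows it is an instance of the Kempf--Lascoux--Weyman technique \cite[Chapter 5]{W}. What we add is the induction (i)--(iii), which we have not seen elsewhere.

\section{Exterior powers}\label{s2}
This section contains the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}. We freely use the projection formula, flat base change, and the identity $\wedge_t(V+V')=\wedge_tV\cdot\wedge_tV'$, which extends $\wedge_t$ to virtual bundles.

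We need only the following standard facts about the relative Quot scheme. The morphism $\rho:\quot_d(E)\to B$ is projective. It is smooth of relative dimension $Nd$, because at a quotient $Q$ with kernel $S$ we have $\mathrm{Ext}^1(S,Q)=0$ and $\dim\mathrm{Hom}(S,Q)=Nd$; see \cite[Section 2.2]{HL}. The sheaf $\mathcal Q$ is flat and has finite support over $\quot_d(E)$, so $L^{[d]}$ is locally free and commutes with base change.

\subsection{Projective bundles}
For a coherent sheaf $V$, the scheme $\mathbb P(V)$ parametrizes the invertible quotients of $V$.

\begin{lemma}\label{push}
Let $V$ be a vector bundle of rank $n\geq 1$ on a smooth projective scheme $X$. Let $f:\mathbb P(V)\to X$ be the projection, and let $z=\cO(1)$. If $\varphi(t)$ is a polynomial of degree at most $n$ over $K(X)[x_1,\ldots,x_r]$ with $\varphi(0)=1$, then
$$f_*\left(\frac{tz}{1+tz}\,\varphi(-z^{-1})\right)=1-\frac{\varphi(t)}{\wedge_tV}$$
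as power series in $t$.
\end{lemma}

\begin{proof}
Recall that $f_*z^m=\Sym^mV$ for $m\geq0$, that $f_*z^m=0$ for $-n<m<0$, and that $\sum_m(-t)^m\,\Sym^mV=1/\wedge_tV$. Therefore
$$f_*\left(\frac{tz}{1+tz}\,(-z)^{-j}\right)=-\sum_{m\geq1}t^mf_*\left((-z)^{m-j}\right)=
\begin{cases}1-1/\wedge_tV&\text{if }j=0,\\ -t^j/\wedge_tV&\text{if }1\leq j\leq n.\end{cases}$$
Multiply by the coefficient of $t^j$ in $\varphi$ and sum over $j$.
\end{proof}

\subsection{Elementary modifications}\label{elem}
Fix a family over $B$ and a morphism $s:B\to C$. Let $\iota=(s,\mathrm{id}):B\to C\times B$, let $\Gamma_s$ be the Cartier divisor $\iota(B)$, and put $F_s=\iota^*F$ for any sheaf $F$ on $C\times B$. We keep this notation after base change to any $B$-scheme.

Consider the projective bundle
$$f:P=\mathbb P\left((E\otimes L)_s\right)\to B,\qquad z=\cO(1).$$
The universal elementary modification $E'\subset E$ on $C\times P$ is defined by
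\begin{equation}\label{mod}
0\to E'\otimes L\to E\otimes L\to\iota_*z\to0.
\end{equation}
Since $\iota_*z$ is a line bundle on a Cartier divisor, $E'$ is locally free of rank $N$. Thus $E',L,M_1,\ldots,M_r$ form a family over $P$. Finally, put
$$g(t)=\prod_{i=1}^r\left(1-x_it\,(M_i^\vee\otimes L)_s\right).$$
The next two lemmas say that $\sW$ and $\sZ$ obey the same recursion.

\begin{lemma}\label{recW}
For $r\leq N$ and $k\geq1$, we have
$$\sW_k(E,L)-\sW_k(E,L(-\Gamma_s))=f_*\left(z\,g(-z^{-1})\,\sW_{k-1}(E',L)\right).$$
\end{lemma}

\begin{proof}
Any vector bundle $F$ on $C\times B$ satisfies $\pi_*(F(-\Gamma_s))=\pi_*F-F_s$. Also, $\pi_*(E'\otimes L)=\pi_*(E\otimes L)-z$ by \eqref{mod}. Hence
$$\sW(E,L(-\Gamma_s))=\sW(E,L)\,\frac{g(t)}{\wedge_t(E\otimes L)_s},\qquad \sW(E',L)=\frac{\sW(E,L)}{1+tz}.$$
As $\deg g\leq N$, Lemma \ref{push} gives
$$f_*\left(tz\,g(-z^{-1})\,\sW(E',L)\right)=\sW(E,L)-\sW(E,L(-\Gamma_s)).$$
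Now take the coefficient of $t^k$.
\end{proof}

\begin{lemma}\label{recZ}
For $1\leq k\leq d$, we have
$$\sZ_{d,k}(E,L)-\sZ_{d,k}(E,L(-\Gamma_s))=f_*\left(z\,g(-z^{-1})\,\sZ_{d-1,k-1}(E',L)\right).$$
\end{lemma}

\begin{proof}
Write $X=\quot_d(E)\to B$ and $Y=\quot_{d-1}(E')\to P$. We first check that
\begin{equation}\label{nested}
Y\simeq\mathbb P\left((\mathcal Q\otimes L)_s\right),
\end{equation}
where the projectivization is taken over $X$, and that $z$ corresponds to $\cO(1)$.

Over a $B$-scheme $U$, a point of the right side consists of a $U$-flat quotient $E\to Q$ of length $d$ and a surjection $Q\otimes L\to\iota_*\ell$, where $\ell$ is a line bundle on $U$. The induced surjection $(E\otimes L)_s\to\ell$ defines a map $U\to P$ under which $z$ pulls back to $\ell$. Define $Q'$ by
\begin{equation}\label{QQ}
0\to Q'\otimes L\to Q\otimes L\to\iota_*z\to0.
\end{equation}
Since $\iota_*z$ is flat over the base, $Q'$ is flat of length $d-1$, and \eqref{mod} remains exact on $C\times U$. So $Q'$ is a quotient of $E'$, and we obtain a point of $Y$. Conversely, given $U\to P$ and a flat quotient $Q'=E'/S$ of length $d-1$, the sheaf $Q=E/S$ fits into \eqref{QQ}, and so it is flat of length $d$. The two constructions are mutually inverse, which proves \eqref{nested}.

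Let $h:Y\to X$ be the resulting projection. Pushing forward the universal sequence \eqref{QQ}, as well as its twists by $M_i\otimes L^\vee$, we find in $K(Y)$ that
$$h^*L^{[d]}=L^{[d-1]}+z,\qquad h^*M_i^{[d]}=M_i^{[d-1]}+z\,(M_i\otimes L^\vee)_s.$$
Consequently
\begin{equation}\label{restr}
h^*\wedge_tL^{[d]}=(1+tz)\wedge_tL^{[d-1]},\qquad h^*\sG_d=g(-z^{-1})\,\sG_{d-1}.
\end{equation}

Now consider the rank $d$ bundles $V=L^{[d]}$ and $V'=L(-\Gamma_s)^{[d]}$ on $X$. Because the support of $\mathcal Q$ is finite over $X$, the inclusion $L(-\Gamma_s)\subset L$ induces an exact sequence
$$V'\to V\to(\mathcal Q\otimes L)_s\to0.$$
By \eqref{nested}, $Y$ is therefore the zero scheme in $\mathbb P(V)$ of the composition $V'\to V\to\cO(1)$, and $\cO(1)$ restricts to $z$. The codimension of $Y$ in the smooth scheme $\mathbb P(V)$ is
$$(Nd+d-1)-\big(N-1+N(d-1)\big)=d=\operatorname{rank}V'.$$
Hence the Koszul complex resolves $\cO_Y$. Its class is $\varphi(-z^{-1})$, where $\varphi(t)=\wedge_tV'$ and $z$ also denotes $\cO(1)$ on $\mathbb P(V)$. Lemma \ref{push} now gives
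\begin{equation}\label{hpush}
h_*\left(\frac{tz}{1+tz}\right)=1-\frac{\wedge_tV'}{\wedge_tV}.
\end{equation}
Multiplying by $\wedge_tV\cdot\sG_d$ and using \eqref{restr}, we obtain
$$h_*\left(tz\,g(-z^{-1})\cdot\wedge_tL^{[d-1]}\cdot\sG_{d-1}\right)=\left(\wedge_tV-\wedge_tV'\right)\cdot\sG_d.$$
Take the coefficient of $t^k$ and push forward to $B$, computing the left side along $Y\to P\to B$.
\end{proof}

\subsection{A vanishing criterion}
The recursions only control differences. The following observation takes the place of an initial condition in $L$.

\begin{lemma}\label{vanish}
Fix $k\geq1$ and $r\geq 0$. Suppose that a class $\delta(E,L)\in K(B)[x_1,\ldots,x_r]$ is attached to every family over every base $B$, so that
\begin{itemize}
\item[(a)] $\delta$ commutes with flat base change;
\item[(b)] $\delta(E,L\otimes\Theta)=\Theta^k\,\delta(E,L)$ for every line bundle $\Theta$ on $B$;
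\item[(c)] $\delta(E,L(-\Gamma_s))=\delta(E,L)$ for every morphism $s:B\to C$.
\end{itemize}
Then $\delta=0$.
\end{lemma}

\begin{proof}
Choose a nonconstant map $C\to\mathbb P^1$, say of degree $n$. Its fibers trace out a curve in the symmetric product $C^{(n)}$. Let $T$ be the normalization of an irreducible curve in $C^n$ lying over it. The coordinates $s_1,\ldots,s_n:T\to C$ are not all constant, and the divisors $\sum_js_j(\tau)$, for $\tau\in T$, are linearly equivalent to one another. Fix $\tau_0\in T$, and let $p_j:T\to C$ be the constant map with value $s_j(\tau_0)$. The line bundle
$$\cO_{C\times T}\Big(\sum_j\Gamma_{s_j}-\sum_j\Gamma_{p_j}\Big)$$
is trivial on each $C\times\{\tau\}$, so it is the pullback of a line bundle $\Theta$ on $T$. Restricting to $\{c\}\times T$ for general $c\in C$ shows that $\deg\Theta=\sum_j\deg s_j>0$.

Now take any family over $B$ and pull it back to $B\times T$. There we have
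$$(L\otimes\Theta)\Big(-\sum_j\Gamma_{s_j}\Big)\simeq L\Big(-\sum_j\Gamma_{p_j}\Big).$$
Repeated use of (c) gives $\delta(E,L\otimes\Theta)=\delta(E,L)$ over $B\times T$. By (a) and (b), the pullback to $B\times T$ of the original class $\delta(E,L)$ is annihilated by $\Theta^k-1$. Pushing forward to $B$, we get
$$0=\left(\chi(T,\Theta^k)-\chi(T,\cO_T)\right)\delta(E,L)=k\deg\Theta\cdot\delta(E,L).$$
Since $K(B)$ is a $\mathbb Q$-vector space, $\delta(E,L)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Let $\mathsf S(d,k,r)$ be the statement that \eqref{main} holds for all families, over all bases, with the given values of $d,k,r$.

\vskip.05in
{\it Step 1.} We claim that
\begin{equation}\label{step}
\mathsf S(d-1,k-1,r)\implies\mathsf S(d,k,r)\qquad\text{for }1\leq k\leq d,\quad r\leq N.
\end{equation}
Indeed, the difference $\delta=\sZ_{d,k}-c_{d-k}\sW_k$ has properties (a) and (b) of Lemma \ref{vanish}, since both of its terms do. Lemmas \ref{recW} and \ref{recZ} show that $\mathsf S(d-1,k-1,r)$ implies (c). Thus $\delta=0$.

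\vskip.05in
{\it Step 2.} The statement $\mathsf S(0,0,r)$ reads $1=1$. By \eqref{step}, $\mathsf S(d,d,r)$ holds for all $d$ and all $r\leq N$.

\vskip.05in
{\it Step 3.} Let $r\leq N-1$. We apply $\mathsf S(d,d,r+1)$ with $L=M_{r+1}=\cO$ and compare the coefficients of $x_{r+1}^d$. On the left, the line bundle $\wedge^d\cO^{[d]}$ cancels against its dual, leaving $\rho_*\sG_d$, where $\sG_d$ is formed from $M_1,\ldots,M_r$. On the right, $x_{r+1}$ enters $\sW$ only through the factor $(1-x_{r+1}t)^{-\chi(\cO_C)}$, and the other factors equal $1$ at $t=0$. The coefficient of $x_{r+1}^dt^d$ in $\sW$ is therefore $c_d$. We conclude that
$$\rho_*\sG_d=c_d,$$
which is $\mathsf S(d,0,r)$. This holds for every $d$, so $k$ applications of \eqref{step} lead from $\mathsf S(d-k,0,r)$ to $\mathsf S(d,k,r)$. \qed

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
When $B$ is a point, pushforwards to $B$ are Euler characteristics, and
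$$\sW(E,L)=(1+t)^{\chi(E\otimes L)}\prod_{i=1}^r(1-x_it)^{-\chi(M_i^\vee\otimes L)}.$$
By Theorem \ref{t3}, the series in Theorem \ref{t2} equals
$$\sum_{0\leq k\leq d}q^dy^k\,c_{d-k}\,\sW_k(E,L)=(1-q)^{-\chi(\cO_C)}\cdot\sW(E,L)\big|_{t=qy},$$
as required. Theorem \ref{t1} is the case $r=0$. \qed

\begin{example}
The case $r=N$, $k=d$ of Theorem \ref{t3} lies outside the range of Theorem \ref{t2}. For $E=\cO_C$, it gives the following identity over the symmetric products:
$$\sum_{d=0}^\infty q^d\chi\left(C^{(d)},\det L^{[d]}\otimes\big(\wedge_xM^{[d]}\big)^\vee\right)=(1+q)^{\chi(L)}(1-qx)^{-\chi(M^\vee\otimes L)}.$$
The restriction $k=d$ cannot be dropped when $r=N$. Over $\quot_1(E)=\mathbb P(E)$, the coefficient of $x_1\cdots x_N$ in $\sZ_{1,0}$ is $(-1)^{N-1}\chi(\det E^\vee\otimes M_1^\vee\otimes\cdots\otimes M_N^\vee)$, which is usually nonzero.
\end{example}

\section{Symmetric powers}\label{s3}
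\noindent{\it Proof of Theorem \ref{t4}.} Let $C=\mathbb P^1$ and $r=0$. For a virtual bundle $V$, the class $\Sym^kV$ is the coefficient of $(-t)^k$ in $1/\wedge_tV$. We show by induction on $k$ that, for all families and all $d\geq k$,
$$\delta(E,L)=\rho_*\Sym^kL^{[d]}-\Sym^k\pi_*(E\otimes L)$$
vanishes. Taking $B$ to be a point then gives the theorem. The case $k=0$ follows from Theorem \ref{t3}, since $c_d=1$.

Let $k\geq 1$. In the notation of Section \ref{elem}, put $L'=L(-\Gamma_s)$ and $z'=z\otimes\cO(-\Gamma_s)_s$. Twisting \eqref{QQ} and \eqref{mod} by $\cO(-\Gamma_s)$ gives
$$h^*(L')^{[d]}=(L')^{[d-1]}+z',\qquad \pi_*(E\otimes L')=\pi_*(E'\otimes L')+z'.$$
From \eqref{hpush}, and from Lemma \ref{push} with $\varphi=1$, we obtain respectively
\begin{align*}
\frac1{\wedge_t(L')^{[d]}}-\frac1{\wedge_tL^{[d]}}&=h_*\left(\frac{tz}{(1+tz)(1+tz')}\cdot\frac1{\wedge_t(L')^{[d-1]}}\right),\\
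\frac1{\wedge_t\pi_*(E\otimes L')}-\frac1{\wedge_t\pi_*(E\otimes L)}&=f_*\left(\frac{tz}{(1+tz)(1+tz')}\cdot\frac1{\wedge_t\pi_*(E'\otimes L')}\right).
\end{align*}
Push the first identity forward to $B$. The coefficients of $t^k$ on the right involve only symmetric powers of order at most $k-1\leq d-1$, so they agree by the inductive hypothesis for the family $(E',L')$ over $P$. Thus $\delta$ has property (c) of Lemma \ref{vanish}. Properties (a) and (b) hold for each term of $\delta$, and hence $\delta=0$. \qed

\section{Further questions}
Lemma \ref{recZ} comes from an actual morphism $\wedge^kL(-\Gamma_s)^{[d]}\to\wedge^kL^{[d]}$ of vector bundles, whereas Lemma \ref{vanish} sees only classes in $K$-theory.

\begin{question}
Can the induction of Section \ref{s2} be carried out with complexes, so as to recover the cohomology groups found in \cite{MN}?
\end{question}

For quotients of positive rank, the tautological classes of $L$ and $L(-\Gamma_s)$ have different ranks, and the Quot schemes may be singular. The proof of Lemma \ref{recZ} then no longer applies.

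\begin{question}
Is there an analogue of Lemma \ref{recZ} for the virtual structure sheaves of Quot schemes of positive rank quotients?
\end{question}

\end{document}
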